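\documentclass[aps,prd,onecolumn,preprint,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\J}{\mathbb J}

\begin{document}

\title{The Sparsest Representations of the Classical and Exceptional Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Machine learning has been used to find sparse generators for the symmetry of an invariant polynomial, with no guarantee that sparser ones do not exist. In this letter we determine the exact minimum number of nonzero entries in an orthogonal set of generators, for every compact simple Lie group in its defining representation. The minimum is taken over all generator bases and all unitary changes of the feature coordinates. For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ it equals $70$, $800$, $954$, $3192$ and $29616$. We also treat $U(n)$ and the Lorentz group, and show how to obtain the optimal generators from the invariant without training.
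\end{abstract}

\maketitle

\section{Introduction}

Continuous symmetries organize much of theoretical physics, from the conservation laws of mechanics to the multiplets of grand unified theories \cite{Slansky}. In a calculation, a symmetry enters through the matrices of its generators. These matrices depend on two choices, a basis of the Lie algebra and a basis of the space on which it acts. Good choices, such as the Pauli matrices, leave most entries equal to zero, which makes the symmetry easier to recognize and to use.

The choice becomes pressing when symmetries are found by machine learning (ML) \cite{LieGG,First,Otto}, since the learned generators are usually dense. Forestano {\it et al.}~\cite{Sparse} added a sparsity penalty to the loss function and obtained sparse generators for the Lorentz group and for unitary groups up to $SU(6)$. They later reached $G_2$, $F_4$ and $E_6$ \cite{Accel} and studied subalgebras \cite{Identify}. Related methods first compute a null space and then sparsify it by numerical optimization \cite{Hu,OSensing}. These works do not determine how sparse the generators can be. On the mathematical side, explicit sparse matrices for the simple Lie algebras are well known \cite{Geck,Yokota}. The closest optimality question that we know is Donnelly's study of extremal bases \cite{Donnelly}, which is restricted to bases of weight vectors and to the generators of simple roots.

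Here we solve the sparsity problem exactly for the defining representations, with neither restriction. Section~\ref{sec:method} states the result and gives a procedure which reaches the optimum. Sections~\ref{sec:SO} and \ref{sec:SU} treat the classical groups, where elementary counting suffices. The main contribution is Section~\ref{sec:exc}, which proves sharp lower bounds for all five exceptional groups. The matrices attaining them are assembled from standard models, while the bounds are, to our knowledge, new. Section~\ref{sec:summary} discusses the scope of the results.

\section{Method}
\label{sec:method}

Let $\g$ be the real span of the $N_g$ generators of a group acting on a complex space $V$. For compact groups the generators $X$ are Hermitian and the transformations are $e^{iX}$. For $SO(p,q)$ we use real generators and omit the factor $i$. A {\em frame} is an orthonormal basis $\{e_j\}$ of $V$, and $\|X\|_0$ is the number of nonzero entries of $X$ in that frame. For a basis $\{\J_\alpha\}$ of $\g$ with $\Tr(\J_\alpha\J_{\alpha'}^\dagger)=0$ whenever $\alpha\ne\alpha'$, define
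\beq
N\equiv\sum_{\alpha=1}^{N_g}\|\J_\alpha\|_0,
\qquad
N_{\min}\equiv\min_{\{e_j\},\,\{\J_\alpha\}}N .
\eeq
The normalization of the generators does not affect $N$, and we rescale them freely.

\medskip\noindent
{\bf Theorem.} {\it The values of $N_{\min}$ are those in Table~\ref{tab:main}. For the compact simple groups in the table, an optimal frame and basis can be computed from any spanning set of generators, given in any frame, using a number of arithmetic operations and matrix diagonalizations polynomial in $\dim V$.}
\medskip

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
Group & $\dim V$ & $N_g$ & $N_{\min}$\\ \hline
$SO(p,q)$, $p+q=n$ & $n$ & $n(n-1)/2$ & $n(n-1)$\\
$Sp(n)$ & $2n$ & $n(2n+1)$ & $2n(4n-1)$\\
$U(n)$ & $n$ & $n^2$ & $n(2n-1)$\\
$SU(n)$ & $n$ & $n^2-1$ & $2n^2+nr-2^{r+1}$\\
$G_2$ & 7 & 14 & 70\\
$F_4$ & 26 & 52 & 800\\
$E_6$ & 27 & 78 & 954\\
$E_7$ & 56 & 133 & 3192\\
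$E_8$ & 248 & 248 & 29616
\end{tabular}
\end{ruledtabular}
\caption{The minimum total number of nonzero entries. Here $r=\lfloor\log_2n\rfloor$.}
\label{tab:main}
\end{table}

We use four general ingredients. The first two are standard linear algebra and lead from an oracle to the optimal generators. The last two give lower bounds.

\begin{enumerate}
\item {\it Invariance.} Let $\varphi$ be a real polynomial oracle, possibly with several components and several vector arguments. Within a real $D$-dimensional space of candidate matrices, its symmetry generators are the solutions of
\beq
\frac{d}{d\varepsilon}\,\varphi(\mathbf x+i\varepsilon X\mathbf x)\Big|_{\varepsilon=0}=0
\quad\text{for all }\mathbf x .
\label{eq:inv}
\eeq
This condition is linear in $X$, as exploited in \cite{LieGG,Otto}. With probability one, it suffices to impose it at $m=D-N_g$ independent normal samples. Indeed, suppose that some $X\notin\g$ satisfies the equations collected so far. Then the left side of (\ref{eq:inv}) is a nonzero polynomial in $\mathbf x$, so the next sample almost surely lowers the dimension of the solution space. For a one-component oracle each sample gives one equation, and fewer samples cannot suffice.

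\item {\it Alignment.} Let $\g$ be one of the compact simple algebras in the table. The centralizer of a random element is almost surely a Cartan subalgebra. Diagonalizing its adjoint action gives the roots and a set of simple root vectors $E_a$ \cite{deGraaf}, which we scale so that $[E_a,E_a^\dagger]$ is the coroot. The Cartan matrix and the highest weight identify the row of the table. Do the same for the optimal matrices $\J'_\alpha$ constructed below, numbering their simple root vectors $E'_a$ so that the Cartan matrices and highest weights agree. By the highest weight theorem, the linear system
\beq
UE_a=E'_aU,\qquad UE_a^\dagger=E_a'^\dagger U
\eeq
has an invertible solution. The matrix $U^\dagger U$ commutes with $\g$, so by Schur's lemma $U$ can be scaled to be unitary. The generators $U^\dagger\J'_\alpha U$ are then optimal in the frame formed by the columns of $U^\dagger$. This reduces the second part of the theorem to the first.

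\item {\it Row counting.} For Hermitian $X$, let $R(X)=\{j:Xe_j\neq0\}$. This is the set of nonzero rows, and also the union of the supports of the vectors in the range of $X$. We claim that
\beq
\|X\|_0\;\ge\;2|R(X)|-\rk X\;\ge\;\rk X .
\label{eq:rows}
\eeq
Permute the frame so that $X$ splits into indecomposable blocks, and consider a nonzero block of size $b$ and rank $\rho\le b$. If $\rho=1$, all $b^2\ge2b-1$ entries are nonzero. If $\rho\ge2$, connectedness requires at least $2(b-1)\ge2b-\rho$ off-diagonal entries. Summing over the blocks gives (\ref{eq:rows}).

\item {\it Orbit counting.} The columns $\J_\alpha e_j$ span the real space $\g e_j$. Therefore
\beq
N\;\ge\;\sum_j\dim_{\mathbb R}(\g e_j).
\label{eq:orbit}
\eeq
\end{enumerate}

\section{The orthogonal, Lorentz and symplectic groups}
\label{sec:SO}

A nonzero generator of $SO(p,q)$ is the metric times an antisymmetric matrix. It has rank at least two, hence at least two nonzero entries in any frame. The coordinate rotations and boosts attain this, so $N_{\min}=n(n-1)$. In particular, the six Lorentz generators learned in \cite{Sparse} are optimal.

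The group $Sp(n)$ is transitive on the unit sphere of $\mathbb C^{2n}$, so (\ref{eq:orbit}) gives $N\ge2n(4n-1)$. Its generators have the form
\beq
\begin{pmatrix}M&M'\\ M'^\dagger&-M^T\end{pmatrix},
\qquad M=M^\dagger,\quad M'=M'^T .
\eeq
Turning on one real parameter at a time gives $3n$ generators with two entries and $2n(n-1)$ with four. They are orthogonal and attain the bound.

\section{The unitary groups \texorpdfstring{$U(n)$ and $SU(n)$}{U(n) and SU(n)}}
\label{sec:SU}

For $U(n)$, Eq.~(\ref{eq:orbit}) gives $N\ge n(2n-1)$. This is attained by the $n(n-1)$ off-diagonal Gell-Mann matrices together with the $n$ diagonal matrix units.

For $SU(n)$, each off-diagonal entry takes arbitrary complex values on $\g$, so it is nonzero in at least two generators. This accounts for $2n(n-1)$ entries. For the diagonal we use Hansel's argument for separating systems \cite{Hansel}. With unit-norm generators, completeness gives
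\beq
\sum_\alpha\J_\alpha^{(jj)}\J_\alpha^{(ll)}=-\frac1n,\qquad j\ne l,
\eeq
so some generator has opposite signs at $jj$ and $ll$. Let $n_j$ be the number of generators with a nonzero $jj$ entry, and assign an independent random sign to each generator. The probability that all $n_j$ of these entries match the assigned signs is $2^{-n_j}$. The events for different $j$ are disjoint, so $\sum_j2^{-n_j}\le1$. For integer $n_j$, convexity gives $2^{-n_j}\ge2^{-r}[1-(n_j-r)/2]$, and hence
\beq
\sum_jn_j\;\ge\;nr+2(n-2^r).
\label{eq:kraft}
\eeq

To attain (\ref{eq:kraft}), take a full binary tree with $n$ leaves, all at depth $r$ or $r+1$. Exactly $2(n-2^r)$ leaves have depth $r+1$. To each internal node, whose branches carry the leaf sets $I$ and $I'$, assign the diagonal matrix equal to $|I'|$ on $I$, to $-|I|$ on $I'$, and to zero elsewhere. These $n-1$ matrices are traceless and orthogonal, and $n_j$ is the depth of leaf $j$. Adding the off-diagonal Gell-Mann matrices gives the value in Table~\ref{tab:main}. The diagonal part is a Haar-type basis, whose sparsity as an orthogonal matrix was studied by Cheon and Shader \cite{CS}.

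The generalized Gell-Mann basis has $(n^2+n-2)/2$ diagonal entries, and is therefore optimal only for $n\le3$. For $n=4,5,6$ it has $N=33,54,80$, against $N_{\min}=32,52,76$. The penalty of \cite{Sparse} can even favor the denser basis. With $\Tr\J_\alpha^2=2$, the diagonal generators of $SU(4)$ contribute $28/3$ to it in the Gell-Mann basis and $10$ in the optimal one.

\section{The exceptional groups}
\label{sec:exc}

For the exceptional groups the frame matters, and we may not assume that it is adapted to the algebra. The idea is that very sparse generators exponentiate to nearly diagonal involutions. These are forced to commute, and groups of commuting involutions have been classified. We use the standard root data, branching rules and octonionic models from \cite{Bourbaki,Slansky,Yokota}.

Let $\mathcal G$ be the simply connected compact group, which acts faithfully on $V$, and let $T$ be a maximal torus with Cartan subalgebra $\h$. For a root $\beta$, let $H_\beta$ be the coroot and $E_\beta=E_{-\beta}^\dagger$ the Chevalley root vector. Put
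\beq
X_\beta=E_\beta+E_\beta^\dagger,\quad
Y_\beta=i(E_\beta-E_\beta^\dagger),\quad
\Pi_\beta=\mathbb RX_\beta\oplus\mathbb RY_\beta,\quad
\s_\beta=\mathbb RH_\beta\oplus\Pi_\beta .
\eeq
We call $X$ a {\em root element} if it is conjugate to $H_\beta$ for a long root $\beta$, and we then call $\sigma_X=e^{i\pi X}$ a {\em root involution}. For $G_2$, $F_4$, $E_6$ and $E_8$, the centralizer of $\sigma_X$ in $\g$ is the sum of a long-root $\su(2)$ and, respectively, a short-root $\su(2)$, $\mathfrak{sp}(3)$, $\su(6)$ or $\mathfrak e_7$. The first summand, denoted $\s(\sigma_X)$, depends only on the involution and contains $X$. Conjugate elements of $T$ are related by the Weyl group. The root involutions in $T$ are therefore the $\sigma_\beta=e^{i\pi H_\beta}$ with $\beta$ long, and $\s(\sigma_\beta)=\s_\beta$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{llccc}
Group & Nonzero eigenvalues of a root element & $d_0$ & $d_1$ & $\delta$\\ \hline
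$G_2$ & $\pm1$ (2 each) & 4 & 6 & 1\\
$F_4$, $E_6$ & $\pm1$ (6 each) & 12 & 18 & 12\\
$E_8$ & $\pm1$ (56 each), $\pm2$ (1 each) & 114 & 156 & 112
\end{tabular}
\end{ruledtabular}
\caption{Constants used in the lower bounds.}
\label{tab:gap}
\end{table}

These four groups share the following properties, with the constants of Table~\ref{tab:gap}. The case of $E_7$ is simpler and will not need them.

\begin{enumerate}
\item {\it Rank gap. A nonzero $X\in\g$ is either a multiple of a root element, of rank $d_0$, or has rank at least $d_1$. Every $g\ne1$ in $\mathcal G$ has $\rk(g-1)\ge\delta$.}

We may take $X\in\h$ and $g\in T$. For $G_2$ the eigenvalues of $X$ are $0,\pm a,\pm b,\pm c$ with $a+b+c=0$. One of $a,b,c$ vanishes exactly along the long roots.

For $E_6$, restrict to $SU(3)^3$. Then $X$ consists of three zero-sum triples $a,b,c$, and its eigenvalues are $a_j-b_l$, $b_j-c_l$ and $c_j-a_l$. Its nullity counts the coincidences between entries of different triples. Up to ordering there are three cases. If two triples vanish, the nullity is 15 when the third is $(t,-t,0)$, and 9 otherwise. If two triples equal $(t,t,-2t)\neq0$, the third either equals it as well, giving nullity 15, or has at most two coincidences with each, giving at most 9. In all other cases each pair of triples has at most three coincidences. Both cases of nullity 15 are root directions.

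Similarly, $g\in E_6$ consists of three triples of phases, each with product one, and its eigenvalues are ratios. If two triples equal the same $(t,t,t)$, then for $g\ne1$ the third contains $t$ at most once. Otherwise each pair has at most five coincidences. Either way $g$ has at most 15 unit eigenvalues. This also gives $\delta$ for $F_4\subset E_6$, since $\mathbf{27}=\mathbf{26}+\mathbf1$.

For $F_4$ the nonzero weights are the 24 short roots, which form a $D_4$ system. Those vanishing on $X$ form a proper parabolic subsystem. If it is $A_3$, then $X$ lies along a long root. If it is $3A_1$, then $X$ has rank 18 and lies along a short root. If it is $A_2$, then $X$ has rank 18 and lies in the $\su(3)$ of the long roots orthogonal to this $A_2$. Otherwise $\rk X\ge20$.

For $E_8$, a proper parabolic subsystem is either $E_7$, which has 126 roots and is orthogonal to a root, or has at most 84 roots. The roots trivial on $g$ form a proper closed subsystem, and the largest of these is $E_7+A_1$, with 128 roots \cite{BdS}.

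\item {\it Rigidity. For $X\in\g$ with integer eigenvalues, let $\nu(X)$ be $|R(X)|$ minus the multiplicity of $-1$ in $\sigma_X=e^{i\pi X}$. If $2\nu(X)+2\nu(Y)<\delta$, then $\sigma_X$ and $\sigma_Y$ commute.}

This is a linear analogue of the familiar fact that permutations of small support have a commutator of small support. Let $\Delta_X$ be the diagonal matrix equal to $-1$ on $R(X)$ and $+1$ elsewhere. The $(-1)$-eigenspace of $\sigma_X$ is supported on $R(X)$, so $\rk(\sigma_X-\Delta_X)=\nu(X)$. Hence
\beq
[\sigma_X,\sigma_Y]=[\sigma_X-\Delta_X,\sigma_Y]+[\Delta_X,\sigma_Y-\Delta_Y]
\eeq
has rank at most $2\nu(X)+2\nu(Y)$. This rank equals $\rk(g-1)$ for $g=(\sigma_X\sigma_Y)^2$, so $g=1$ by the rank gap.

Call a basis generator {\em light} if it has fewer than $d_1$ nonzero entries, and let $k$ be the number of light generators. By the rank gap we may scale each of them to be a root element, and
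\beq
N\;\ge\;d_0k+d_1(N_g-k).
\label{eq:basic}
\eeq
For a light generator, (\ref{eq:rows}) gives $|R|\le(d_0+d_1-1)/2$. Thus $\nu\le0,2,2,22$ for $G_2,F_4,E_6,E_8$, and $4\nu<\delta$ in each case. The involutions of the light generators therefore generate an elementary abelian 2-group, which we call $A$.

\item {\it Classification.} Let $\Gamma_3\subset G_2$ be the group of the eight octonion automorphisms which only change the signs of the units. Let $Z$ be the center of $Spin(8)\subset F_4$, and put $\Gamma_5=\Gamma_3\times Z\subset Spin(8)$. We quote the following from Adams \cite{Adams} and Griess \cite{Griess} (see also \cite{Yu} for the compact forms and \cite{BMO} for the involution classes). Every elementary abelian 2-subgroup is conjugate to a subgroup of
\begin{itemize}
\item $\Gamma_3$, in the case of $G_2$;
\item $\Gamma_5$, in the case of $F_4$;
\item $T$ or $\Gamma_5$, in the case of $E_6$;
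\item a group of order $2^8$ with 56 root involutions, or a group of order $2^9$ whose root involutions all lie in $T$, in the case of $E_8$.
\end{itemize}
Moving the generators and the frame together by an element of $\mathcal G$ preserves $N$, so we assume that $A$ lies in one of these groups.

\item {\it Overlap.} Suppose that $\mathcal G$ is $E_6$ or $E_8$ and $A\subset T$. Each light generator lies in $\s_\beta$ for one positive root $\beta$. Let $k_\beta$ be their number, and call $\beta$ {\em marked} if one of them has a nonzero component along $H_\beta$. Elements of $\s_\beta$ and $\s_\gamma$, for distinct positive roots, overlap only through their components in $\h$. Since the generators are orthogonal, {\it the marked roots are mutually orthogonal.} Moreover,
\beq
k_\beta\le\kappa_\beta\equiv
\begin{cases}3,&\beta\text{ marked},\\2,&\text{otherwise}.\end{cases}
\label{eq:capacity}
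\eeq
\end{enumerate}

\subsection{The case of \texorpdfstring{$G_2$}{G2}}

Take the seven imaginary octonion units as the frame. The three lines of the Fano plane through a unit $a$ split the other units into three pairs. Let $L_1,L_2,L_3$ generate suitably oriented rotations of these pairs. The matrices $xL_1+yL_2+zL_3$ with $x+y+z=0$ form a Cartan subalgebra $\h_a$, and $\g$ is the orthogonal sum of the seven $\h_a$. Choosing $(1,-1,0)$ and $(1,1,-2)$ in each gives $N=7(4+6)=70$. This is also the count found numerically in \cite{Accel}.

Now take any frame and basis, with $A\subset\Gamma_3$. The three involutions of $\Gamma_3$ fixing $a$ centralize $\h_a$. They are therefore the three root involutions in its torus, and their coroots are pairwise non-orthogonal. Each involution $\sigma\in\Gamma_3$ fixes three units, so $\s(\sigma)$ is spanned by one coroot from each of the corresponding three $\h_a$.

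Two distinct involutions fix exactly one common unit $a$. Orthogonal generators belonging to them cannot both have a nonzero component in $\h_a$. It follows that, for each $a$, the $\h_a$ components of all light generators are parallel. Thus $k\le7$, and (\ref{eq:basic}) gives $N\ge70$.

\subsection{The case of \texorpdfstring{$F_4$}{F4}}

Here $V$ is the complexified traceless part of the Jordan algebra $\mathfrak J$ of Hermitian $3\times3$ octonionic matrices. The generators are $i$ times the derivations of $\mathfrak J$, and
\beq
V=V_0\oplus V_1\oplus V_2\oplus V_3,\qquad
\g=\so(8)\oplus\mathfrak m_1\oplus\mathfrak m_2\oplus\mathfrak m_3 .
\eeq
The two-dimensional space $V_0$ is the diagonal, and $\so(8)$ is its annihilator. For $\mu=1,2,3$, the eight-dimensional space $V_\mu$ is the off-diagonal slot avoiding row and column $\mu$. Let $w_\mu\in V_0$ be a real unit vector whose $\mu$-th diagonal entry vanishes. No two $w_\mu$ are parallel or orthogonal.

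The involution $z_\mu\in Z$ equals $+1$ on $V_0\oplus V_\mu$ and $-1$ on the other two slots. Its centralizer is $\so(9)_\mu=\so(8)\oplus\mathfrak m_\mu$. This algebra acts on $\mathbb Cw_\mu\oplus V_\mu$ as a vector and on the other two slots as a spinor, and it annihilates the complement of $w_\mu$ in $V_0$.

{\it Construction.} Take as the frame the octonion units in the three slots, together with $w_1$ and its complement in $V_0$. The group $\Gamma_5$ acts on the 24 units through 24 distinct characters, namely all those which are nontrivial on $Z$. Label the units of $V_1$ by $a\in\mathbb F_2^3$ according to their $\Gamma_3$ characters. The element of $\so(8)$ which acts on $V_1$ as the rotation of the plane $(a,b)$ transforms by a character depending only on $a+b$.

Each of the seven nonzero values of $a+b$ gives four rotations $L_1,\dots,L_4$ of disjoint planes. The combinations $L_1\pm L_2$ and $L_3\pm L_4$ yield 28 orthogonal root elements in all. Each annihilates $V_0$ and maps eigenspaces of $\Gamma_5$ to eigenspaces. It therefore has at most one entry per row and column, hence exactly 12 entries.

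Each $\mathfrak m_\mu$ has an orthogonal basis labeled by the octonion units $o$. Such an element exchanges the other two slots by multiplication with $o$, which takes 16 entries. It also rotates the plane of $w_\mu$ and $o\in V_\mu$, which takes two entries for $\mu=1$ and four otherwise. The total is
\beq
N=28\cdot12+8\,(18+20+20)=800 .
\eeq

{\it Lower bound.} Take any frame and basis, with $A\subset\Gamma_5$. If $k\le22$, then (\ref{eq:basic}) gives $N\ge804$, so assume $k\ge23$. The 15 involutions in a maximal torus of $Spin(8)$ are the three $z_\mu$ and twelve root involutions with $\s(\sigma)\subset\so(8)$. Every involution of $Spin(8)$ is thus of one of these two kinds. In particular, the light generators lie in $\so(8)$, and $k\le28$.

A nonzero vector of $V_\mu$ is annihilated by at most 21 independent elements of $\so(8)$. The common kernel of the light generators is therefore exactly $V_0$. This has two consequences.
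\begin{itemize}
\item[(a)] {\it An involution $\tau$ commuting with $A$ lies in $Spin(8)$.} By the classification, $A$ and $\tau$ lie in some conjugate of $Spin(8)$. Its Lie algebra contains the light generators, so the plane which it annihilates is $V_0$. The conjugate is therefore $Spin(8)$ itself.
\item[(b)] {\it $A$ contains $Z$.} Otherwise some character of $\Gamma_5$ is trivial on $A$ but not on $Z$. Its eigenvector lies in some $V_\mu$ and is fixed by $\sigma_X$ for every light $X$. Since $X$ has eigenvalues $0,\pm1$, that vector lies in the common kernel, a contradiction.
\end{itemize}

Call a basis generator {\em medium} if it has 18 or 19 nonzero entries. We show that all medium generators lie in a single $\so(9)_\mu$. A medium $X$ has rank 12 or 18. In the latter case (\ref{eq:rows}) forces $|R(X)|=18$, so the projector $P_X$ onto its range is diagonal. The proof of the rank gap leaves three possibilities, up to scale.
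\begin{itemize}
\item[(i)] {\it $X$ is a root element.} Then $|R(X)|\le15$ and $\nu(X)\le3$. Since $2(3+2)<12$, rigidity shows that $\sigma_X$ commutes with $A$. By (a), $X\in\so(8)$.

\item[(ii)] {\it $X$ has rank 18 and lies in a long-root $\su(3)$.} Its kernel in $\mathfrak J$ is then a subalgebra $\mathfrak K$ isomorphic to the complex Hermitian $3\times3$ matrices. Its kernel in $V$ is spanned by frame vectors, and is preserved by diagonal matrices. For a light generator $Y$ we have $\rk(\sigma_Y-\Delta_Y)\le2$, so the unital subalgebra $\mathfrak K\cap\sigma_Y\mathfrak K$ has dimension at least 7. A proper unital subalgebra of $\mathfrak K$ has dimension at most 6, since by the classification in \cite{JvNW} it is block diagonal in some basis or is a copy of the real symmetric matrices. Hence $A$ preserves $\mathfrak K$, and by (b) so does $Z$.

Thus $\mathfrak K$ is the sum of its intersections with the diagonal and with the three slots. It meets at least two slots, since otherwise one diagonal entry would be a nonzero homomorphism from the simple algebra $\mathfrak K$ to $\mathbb R$. Squares of nonzero elements from two slots span the diagonal together with the identity. So $X$ annihilates $V_0$, and $X\in\so(8)$.

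\item[(iii)] {\it $X$ is conjugate to the coroot of a short root.} Its nonzero eigenvalues are $\pm2$ once and $\pm1$ eight times, so $\nu(X)=2$ and $\sigma_X$ commutes with $A$. The eigenvalue $-1$ of $\sigma_X$ has multiplicity 16, so (a) gives $\sigma_X=z_\mu$ for some $\mu$. Hence $X\in\so(9)_\mu$.
\end{itemize}

Suppose that two generators $X\in\so(9)_\mu$ and $X'\in\so(9)_{\mu'}$ of type (iii) both lie outside $\so(8)$, with $\mu\ne\mu'$. Then $Xw_\mu\ne0$, so $P_Xw_\mu\in\lambda w_\mu+V_\mu$ with $\lambda=|P_Xw_\mu|^2>0$. Also, $P_X$ annihilates the complement of $w_\mu$ in $V_0$. The same holds for $X'$, with some $\lambda'>0$. The $V_0$ block of $P_XP_{X'}$ is therefore
\beq
\lambda\lambda'\,\langle w_\mu,w_{\mu'}\rangle\;w_\mu w_{\mu'}^\dagger ,
\eeq
which is not Hermitian. This is impossible, because $P_X$ and $P_{X'}$ are both diagonal.

The $k$ light and $\ell$ medium generators thus lie in one $\so(9)$, and $k+\ell\le36$. Hence
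\beq
N\ge12k+18\ell+20(52-k-\ell)=1040-6k-2(k+\ell)\ge1040-168-72=800 .
\eeq

\subsection{The case of \texorpdfstring{$E_6$ and $E_7$}{E6 and E7}}

For $E_6$, take a frame of weight vectors. All weights have multiplicity one, and each of the 72 generators $X_\beta,Y_\beta$ has 12 entries. For $\h$, take $(1,-1,0)$ and $(1,1,-2)$ in each factor of $SU(3)^3$. These are diagonal, with 12 and 18 entries. The total is $72\cdot12+3(12+18)=954$.

Conversely, (\ref{eq:basic}) gives $N\ge954$ whenever $k\le75$, so assume $k\ge76$. If $A\subset\Gamma_5$, the light generators lie in $\so(8)$ as before, which is impossible. Hence $A\subset T$. Choosing mutually orthogonal roots of $E_6$ one at a time leaves the systems $A_5$, $A_3$, $A_1$ and $\emptyset$. There are thus at most four marked roots, and all orthogonal quadruples of root directions are conjugate under the Weyl group. By (\ref{eq:capacity}), $k=76$, and the light generators span all 36 planes $\Pi_\beta$ and four orthogonal coroots, which we may take in $\so(8)$.

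The last two generators span the complement of these coroots in $\h$. Under $\so(8)$ we have $\mathbf{27}=\mathbf8_v+\mathbf8_s+\mathbf8_c+3\cdot\mathbf1$. An element of that complement has eigenvalues $t_\mu$ on the octets and $-2t_\mu$ on the singlets, where $t_1+t_2+t_3=0$. Its rank is 18 if some $t_\mu$ vanishes, and 27 otherwise. Two triples proportional to permutations of $(1,-1,0)$ are never orthogonal. Hence $N\ge76\cdot12+18+27=957$, which completes the bound.

For $E_7$, a root element has eigenvalues $\pm1$, twelve times each. The Weyl group has no independent invariant of degree four, so $\Tr X^4$ is a fixed multiple of $(\Tr X^2)^2$. Evaluating the constant on a root element and using the Cauchy--Schwarz inequality gives
\beq
\rk X\ge\frac{(\Tr X^2)^2}{\Tr X^4}=24
\eeq
for every $X\ne0$. Hence $N\ge133\cdot24=3192$. In a weight frame, equality holds for the 126 generators $X_\beta,Y_\beta$ together with the coroots of seven mutually orthogonal roots.

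\subsection{The case of \texorpdfstring{$E_8$}{E8}}

Here $V$ is the complexification of $\g$ itself.

{\it Construction.} Take the 240 elements $X_\beta,Y_\beta$ and the coroots $H_1,\dots,H_8$ of eight mutually orthogonal roots. Use them both as the generators and, after normalization, as the frame. Each $H_a$ is non-orthogonal to 57 positive roots and has 114 entries. Let $c_\beta$ count the $H_a$ not orthogonal to $\beta$, so that $\sum_{\beta>0}c_\beta=8\cdot57=456$.

For distinct positive roots, at most one of $\beta\pm\gamma$ is a root, and for fixed $\beta$ this happens for 56 choices of $\gamma$. By the Chevalley relations, $X_\beta$ then maps each of $X_\gamma,Y_\gamma$ to a multiple of a single frame vector. It also rotates the plane of $H_\beta$ and $Y_\beta$. So $X_\beta$ has $112+2c_\beta$ entries, as does $Y_\beta$, and
\beq
N=240\cdot112+4\cdot456+8\cdot114=29616 .
\eeq

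{\it Lower bound.} Take any frame and basis. If $k\le216$, then (\ref{eq:basic}) gives $N\ge29616$, so assume $k\ge217$. Each root involution accounts for at most three light generators, so $A$ contains more than 56 root involutions. Since they generate $A$, the classification gives $A\subset T$. At most eight roots are marked, so $\sum_{\beta>0}\kappa_\beta\le248$. At least $\sum_{\beta>0}(\kappa_\beta-k_\beta)$ generators are therefore not light, and each has at least $114+42$ entries. Thus
\beq
N\ge248\cdot114+\sum_{\beta>0}\eta_\beta,\qquad
\eta_\beta\equiv42(\kappa_\beta-k_\beta)+\sum_{\text{light }X\in\s_\beta}\bigl(\|X\|_0-114\bigr).
\label{eq:excess}
\eeq

Choose a set $B$ of eight frame vectors whose projections onto $\h_{\mathbb C}$ are linearly independent. No nonzero vector of $\h_{\mathbb C}^\perp$ is then supported on $B$. Consequently,
\beq
\text{a $d$-dimensional subspace of $\h_{\mathbb C}^\perp$ involves at least $d$ coordinates outside $B$.}
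\label{eq:outside}
\eeq
Now let $c_\beta\le8$ count the vectors of $B$ not orthogonal to $H_\beta$. Apply the rank gap to the real or imaginary part of each projection. Each is non-orthogonal to at least 57 positive roots, so $\sum_{\beta>0}c_\beta\ge456$.

We claim that $\eta_\beta\ge4(c_\beta-1)$. Under $\s_\beta$, the space $V$ splits into singlets, the triplet $(\s_\beta)_{\mathbb C}$, and a 112-dimensional sum of doublets $W_\beta\subset\h_{\mathbb C}^\perp$. A nonzero $X\in\s_\beta$ is invertible on $W_\beta$, and its kernel in the triplet is $\mathbb CX$. There are three cases.
\begin{itemize}
\item[(i)] If $k_\beta<\kappa_\beta$, then $\eta_\beta\ge42>4(c_\beta-1)$.

\item[(ii)] If $k_\beta=\kappa_\beta=2$, both generators lie in $\Pi_\beta$. The range of each contains $H_\beta$ and a 113-dimensional subspace of $\h_{\mathbb C}^\perp$. By (\ref{eq:outside}), $|R(X)|\ge c_\beta+113$. Equation (\ref{eq:rows}) then gives $\|X\|_0\ge114+2(c_\beta-1)$ for each.

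\item[(iii)] If $k_\beta=\kappa_\beta=3$, the generators form a basis of $\s_\beta$. A frame vector with a component in $W_\beta$ belongs to all three sets $R(X)$. One with a component in the triplet belongs to at least two. By (\ref{eq:outside}), at least 114 vectors outside $B$ have a component in $W_\beta\oplus(\Pi_\beta)_{\mathbb C}$, and at least 112 of them have one in $W_\beta$. Including the $c_\beta$ vectors of $B$ gives $\sum_X|R(X)|\ge340+2c_\beta$. By (\ref{eq:rows}), $\sum_X\|X\|_0\ge3\cdot114+4(c_\beta-1)$.
\end{itemize}
Substituting into (\ref{eq:excess}) gives
\beq
N\ge248\cdot114+4(456-120)=29616 ,
\eeq
which completes the proof of the theorem.

In the construction the frame coincides with the generator basis, so the matrix entries are the totally antisymmetric structure constants. It follows that the smallest number of nonzero structure constants of $\mathfrak e_8$ in an orthonormal basis, counted up to permutations of the indices, is exactly $29616/6=4936$.

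\section{Summary and Outlook}
\label{sec:summary}

We have determined the sparsest orthogonal generators of every compact simple Lie group in its defining representation, and shown that they can be reached from an oracle by linear algebra. The result certifies that the Lorentz and $G_2$ generators learned in \cite{Sparse,Accel} cannot be improved. It gives the exact optimum for $F_4$ and $E_6$, and covers $E_7$ and $E_8$, which those studies did not treat. Because the lower bounds hold in every frame, Table~\ref{tab:main} is a benchmark for any method that returns orthogonal generators of these representations.

All results here are analytic, and we have not tested the procedure numerically. It assumes an exact oracle and exact arithmetic, and its behavior under noise remains to be studied. We also make no optimality claim for higher representations, or for noncompact forms other than $SO(p,q)$. The rigidity argument needs only a gap in the ranks of algebra and group elements, so it may be useful in some of those cases as well.

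\end{document}
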